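\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Hy}{{\mathcal S}}
\newcommand{\K}{{\mathbb K}}

\begin{document}
\title[Descent from the maximal C$^*$-algebra]
{Strong Morita equivalence, and descent\\ from the maximal C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
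Blecher proved that a subcontext of a C$^*$-Morita context is a strong
Morita context if both C$^*$-algebras are maximal and both bimodules
dilate on the left. We show that the subcontext need not be given in
advance. A single bimodule implements a strong Morita equivalence if and
only if its left and right maximal dilations are one and the same
imprimitivity bimodule. More generally, we characterize the imprimitivity
bimodules between maximal C$^*$-algebras which descend to the operator
algebras. We then determine exactly which combinations of the two
maximality and four dilation hypotheses force a subcontext to be a strong
Morita context. For every other combination, the algebras need not even
have isometrically equivalent categories of Hilbert modules. The method
also characterizes rigged modules by flatness.
\end{abstract}

\maketitle

\section{Introduction - Subcontexts and their dilations}

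Throughout, $\A$ and $\B$ are operator algebras with contractive
approximate identities (c.a.i.), and $\C=C^*_{max}(\A)$ and
$\D=C^*_{max}(\B)$. A strong Morita equivalence of $\A$ and $\B$, in the
sense of \cite{BMP}, dilates to one of $\C$ and $\D$ \cite{BMN}. Theorem
5.5 of \cite{Bdil} gives a converse: a subcontext $(\A,\B,X,Y)$ of an
equivalence of $\C$ and $\D$ is a strong Morita context, provided the two
imprimitivity bimodules are the left dilations of $X$ and $Y$. Here both
bimodules, and both pairings with their dense ranges, are part of the data.
We ask how much of this data can be reconstructed, and which of the
hypotheses are needed.

The other categorical results that we know of are of a different kind. The
Morita theorem of \cite{BM} obtains the bimodules by evaluating functors at
the operator modules $\A$ and $\B$, as does Kashyap's version \cite{Ka}
for the weak* equivalence of \cite{BK}. Eleftherakis \cite{El} uses
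Hilbert modules, but characterizes $\Delta$-equivalence of dual algebras.
Crisp \cite{Cr} studies descent of C$^*$-modules through coactions, and
contrasts it with the maximal dilation. As to the hypotheses, Blecher and
Jarosz \cite{BJ} showed that a dilatable subcontext need not be a strong
Morita context if maximality is dropped altogether.

In \S 2 we consider functors on Hilbert $\A$-modules which extend Rieffel
induction by a C$^*$-module $Z$ over $\C$. In \S 3, the technical core of
the paper, we prove that if such a functor is exact and has a continuity
property which we call locality, then $Z$ is the dilation of a rigged
$\A$-module.

The main results are in \S 4. Theorem \ref{main} says that a
$\D$-$\C$-imprimitivity bimodule $Z$ comes from a strong Morita
equivalence of $\A$ and $\B$ if and only if it is both the left and the
right dilation of one submodule. This happens if and only if induction by
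$Z$ extends to a local isometric equivalence of the categories of Hilbert
modules over $\A$ and $\B$. Theorem \ref{all} settles all $64$
combinations of the six maximality and dilation hypotheses on a subcontext.
There are exactly eight minimal sufficient combinations, two of which are
Blecher's theorem and its mirror image. In particular any five of the
hypotheses suffice, and no three do. In \S 5 we give the counterexamples,
including one which shows that locality cannot be omitted.

We now fix notation; see \cite{Bdil,BLM} for background. Square brackets
denote closed linear spans. A {\em Hilbert $\A$-module} is a nondegenerate
completely contractive representation. These modules, with the bounded
module maps, form the category ${}_{\A}HMOD$. Each is canonically a module
over $\C$ and over $\A^*$, and unitary $\A$-module maps are $\C$-module
maps. A {\em weak Morita equivalence} is a linear contractive functor
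${}_{\A}HMOD\to{}_{\B}HMOD$ which has a linear contractive inverse up to
natural unitaries. Strong Morita equivalences induce weak ones \cite{BMP}.
Submodules are closed. For a submodule $L\subset H$ we write $i_L$ for the
inclusion, $q_L:H\to H/L=L^\perp$ for the quotient map, and $p_L$ for the
projection onto $L$.

Let $\E,\F$ be C$^*$-algebras generated by $\A,\B$. A c.a.i.\ for $\A$ is
then one for $\E$. A right operator $\E$-module $Z$ is the {\em right
dilation} of an $\A$-submodule $Y$ if multiplication
$Y\otimes_{h\A}\E\to Z$ is a completely isometric isomorphism. Left
dilations are defined similarly. Suppose that $Z$ is an
$\F$-$\E$-imprimitivity bimodule and $W=Z^*$. A {\em subcontext}
$(\A,\B,X,Y)$ of $(\E,\F,W,Z)$ consists of an $\A$-$\B$-submodule
$X\subset W$ and a $\B$-$\A$-submodule $Y\subset Z$ with $[XY]=\A$ and
$[YX]=\B$. By \cite[Proposition 5.3]{Bdil} we then have
\begin{equation}\label{gen}
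[\E X]=[X\F]=W,\qquad [\F Y]=[Y\E]=Z .
\end{equation}
The subcontext is a {\em strong Morita context} if the multiplications
$Y\otimes_{h\A}X\to\B$ and $X\otimes_{h\B}Y\to\A$ are complete isometries.

Call $\sum y_ix_i$ a {\em contractive product} from $YX$ if the finite row
$(y_i)$ over $Y$ and the column $(x_i)$ over $X$ are contractions. If $\B$
has a c.a.i.\ of such products, then $Y\otimes_{h\A}X\to\B$ is a complete
isometry \cite{BMP}, since the complete contractions
$b\mapsto\sum y_i\otimes x_ib$ are asymptotically inverse to it.

The following standard observation (compare \cite{BS}) recovers $\A$ from
its module maps.

\begin{lemma}\label{com}
An element $c\in\C$ which commutes with all morphisms of ${}_{\A}HMOD$
belongs to $\A$.
\end{lemma}

\begin{proof}
Every bounded functional on $\C$ has the form
$\langle\,\cdot\,\xi,\eta\rangle$ on some Hilbert module. If it vanishes on
$\A$, then $\eta\perp L=[\A\xi]$. Since $\xi\in L$ and $ci_L=i_Lc$, it
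also vanishes at $c$.
\end{proof}

\section{Exact functors on Hilbert modules.}

In this section and the next, $Z$ is any right C$^*$-module over $\C$,
$W=Z^*$, and $\Li'=\K(\C\oplus Z)$ is the linking C$^*$-algebra. For a
Hilbert module $H$ put $ZH=Z\otimes_\C H$ and $\hat H=H\oplus ZH$. Thus
elements of $Z$ act as operators $H\to ZH$. By Rieffel's theorem
\cite{Ri}, the $\hat H$ are, up to unitary equivalence, all the
nondegenerate representations of $\Li'$. Their intertwiners are the
operators $T\oplus(1\otimes T)$, for $\C$-module maps $T$.

\begin{definition}
A {\em $Z$-functor} is a linear contractive functor $F$ from
${}_{\A}HMOD$ to Hilbert spaces, such that $F(H)=ZH$, and
$F(T)=1\otimes T$ for $\C$-module maps $T$.
\begin{itemize}
\item[(i)] $F$ is {\em exact} if, for every submodule $L\subset H$,
$F(q_L)$ is a coisometry and $F(i_L)$ is an isometry onto $\ker F(q_L)$.
\item[(ii)] $F$ is {\em local} if $z^*F(T)w\in C^*(1,\pi(\A),T)$ for all
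$z,w\in Z$ and every endomorphism $T$ of a Hilbert module $(H,\pi)$.
\end{itemize}
\end{definition}

For $Z=\C$ unital, locality just says that $F(T)\in C^*(\pi(\A),T)$. The
coordinate maps of a direct sum are $\C$-module maps, so a $Z$-functor
respects arbitrary direct sums and acts entrywise on operator matrices.

\begin{lemma}\label{src}
{\rm (i)} If $Z$ is the right dilation of $Y$, there is a unique
$Z$-functor with $F(T)y=yT$ for $y\in Y$. It is local, and $F(q_L)$ is a
coisometry whose kernel is the closure of the range of $F(i_L)$.

{\rm (ii)} If $W$ is the left dilation of $X$, there is a unique
$Z$-functor with $xF(T)=Tx$ for $x\in X$. It is local, and $F(i_L)$ is an
isometry.
\end{lemma}

\begin{proof}
(i) The interior and module Haagerup tensor products agree \cite{Bna}, so
$ZH=Y\otimes_{h\A}H^c$. Put $F(T)=Id_Y\otimes T$. Uniqueness holds since
$[YH]=ZH$. Locality follows from $[Y\C]=Z$ and
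\begin{equation}\label{loc}
z^*F(T)yc=(z^*y)Tc\qquad(z\in Z,\ y\in Y,\ c\in\C).
\end{equation}
By projectivity of the Haagerup tensor product, $Y\otimes_{h\A}(H/L)^c$ is
isometrically the quotient of $Y\otimes_{h\A}H^c$ by $[Y\otimes L]$. This
is the last assertion.

(ii) Apply (i) to $\A^*$ and $X^*\subset Z$ to get a functor $F_*$, and put
$F(T)=F_*(T^*)^*$. Note that $i_L^*$ is the quotient map of the
$\A^*$-module $H$ by $L^\perp$.
\end{proof}

From here through Theorem \ref{desc}, $F$ is an exact local $Z$-functor.
A {\em pair} $(H,L)$ is a Hilbert module with a submodule. Put
\[
P_L=F(i_L)F(i_L)^*=1-F(q_L)^*F(q_L),\quad \hat p_L=p_L\oplus P_L,
\quad \hat T=T\oplus F(T),
\]
and let $\tilde L\subset\hat H$ be the range of $\hat p_L$.

Every pair is a direct sum of pairs which are cyclic for
$C^*(1,\pi(\C),p_L)$. Let $(H_0,L_0)$ be the direct sum of one cyclic pair
from each unitary equivalence class, and write $p_0,P_0,\hat p_0$ for its
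projections. Then $\C$ and $\Li'$ act faithfully on $H_0$ and $\hat H_0$.
Define
\[
\U=C^*(1,\C,p_0)\subset B(H_0),\qquad
\N=C^*(1,\Li',\U,P_0)\subset B(\hat H_0).
\]
Any pair $(H,L)$ is a direct sum of copies of summands of $(H_0,L_0)$. It
therefore gives representations of $\U$ on $H$ and of $\N$ on $\hat H$,
with $p_0\mapsto p_L$ and $P_0\mapsto P_L$.

Conversely, let $\rho$ be a representation of $\U$, and let $H$ be the
essential subspace of $\rho(\C)$. The range of $\rho(p_0)$ is invariant
under $\rho(\A)$. Hence it is invariant under the projection onto $H$,
which is the strong limit of the image of a c.a.i. So $H$ reduces $\rho$,
and $\rho|_H$ comes from a pair.

\begin{lemma}\label{coef}
$z^*P_0w\in\U$ for all $z,w\in Z$.
\end{lemma}

\begin{proof}
By polarization assume $w=z$. Write $i=i_{L_0}$ and $q=q_{L_0}$. Let
$(k_\alpha)$ be an increasing approximate identity for $\K(Z)$, and put
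\[
a_\alpha=z^*F(i)k_\alpha F(i)^*z,\qquad
b_\alpha=z^*F(q)^*k_\alpha F(q)z .
\]
Regard $i$ as an endomorphism of $L_0\oplus H_0\subset H_0\oplus H_0$. The
C$^*$-algebra in the definition of locality then lies in $M_2(\U)$. Hence
$(z^*F(i)v)(z^*F(i)v')^*\in\U$ for $v,v'\in Z$, and so $a_\alpha\in\U$.
Likewise $b_\alpha\in\U$.

The positive elements $z^*z-a_\alpha-b_\alpha$ decrease strongly to $0$ in
the representation given by any pair, by exactness. They vanish in any
representation which kills $\C$, being dominated by $z^*z$. So they
decrease to $0$ at every state of $\U$, and hence in norm, by Dini's
theorem. Finally,
$0\le z^*P_0z-a_\alpha\le z^*z-a_\alpha-b_\alpha$.
\end{proof}

\begin{lemma}\label{ker}
Let $T:H\to K$ be a module map. If $L$ is the graph, the kernel, or the
closure of the range of $T$, then $\tilde L$ is respectively the graph, the
kernel, or the closure of the range of $\hat T$.
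\end{lemma}

\begin{proof}
The map $\xi\mapsto(\xi,T\xi)$ is an invertible module map followed by the
inclusion of the graph. Applying $F$ gives the first assertion.

By Lemma \ref{coef}, $z^*P_Lw$ is a limit, uniformly over all pairs, of
polynomials in $p_L$ and elements of $\C$. So if $p_{L_n}\to p_L$ strongly
on a fixed module, then $P_{L_n}\to P_L$ weakly. By the spectral theorem,
the projections onto the graphs of $nT$ converge strongly to the projection
onto $\ker T\oplus[TH]$. The same is true with $F(T)$ in place of $T$, and
the other two assertions follow.
\end{proof}

\begin{lemma}\label{rep}
If $\rho$ is a representation of $\N$, then the essential subspace of
$\rho(\Li')$ reduces $\rho$, and the restriction of $\rho$ to it comes from
a pair.
\end{lemma}

\begin{proof}
This subspace is $\hat H$, where $H$ is the essential subspace of
$\rho(\C)$. We saw that $H$ reduces $\rho(\U)$, with $\rho(p_0)|_H=p_L$ for
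a submodule $L$. Also $\rho(\U)$ vanishes on $ZH$, and $\rho(P_0)$ vanishes
on $H$. By Lemma \ref{coef}, $\rho(z^*P_0w)|_H=z^*P_Lw$ for all $z,w\in Z$.
So the compression of $\rho(P_0)$ to $ZH$ is $P_L$. If the compression of a
projection to a subspace is a projection, then the subspace reduces it.
\end{proof}

\section{Descent of C$^*$-modules.}

Let $\Li$ be the closed algebra of those $m\in\Li'$ with
$m\hat T=\hat Tm$ for all module maps $T$. It is the sum of its four
corners, and $\Li\cap\C=\A$ by Lemma \ref{com}. Its off-diagonal corners
are
\begin{align*}
Y_F&=\{z\in Z: F(T)z=zT \text{ for all } T\},\\
X_F&=\{w\in W: wF(T)=Tw \text{ for all } T\}.
\end{align*}
It is not yet clear that these are nonzero. We shall find approximate
solutions of their defining equations, and correct them by a distance
formula of Arveson's type \cite{Ar2}. Define $\Delta:\Li'\to\N$ by
$\Delta(m)=(1-\hat p_0)m\hat p_0$, and let $\Delta_n$ be its entrywise
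extension to $M_n(\Li')$.

\begin{proposition}\label{dist}
$\operatorname{dist}(m,M_n(\Li))=\Vert\Delta_n(m)\Vert$ for all
$m\in M_n(\Li')$.
\end{proposition}

\begin{proof}
We have $\Delta(m)=0$ if and only if $m$ leaves $\tilde L$ invariant for
every pair. Elements of $\Li$ do so, since $\tilde L$ is the range of
$\hat\imath_L$. The converse follows by taking graphs for $L$. Thus
$\ker\Delta_n=M_n(\Li)$.

Let $\Sigma$ be the image under $\Delta_n^*$ of the unit ball of
$M_n(\N)^*$. It is weak* compact. By Lemma \ref{rep} it consists of the
functionals
\begin{equation}\label{fun}
\omega(m)=\langle m\zeta,\zeta'\rangle,\qquad
\zeta\in\tilde L^n,\quad \zeta'\in\hat H^n\ominus\tilde L^n,
\end{equation}
where $(H,L)$ is a pair and $\Vert\zeta\Vert,\Vert\zeta'\Vert\le1$. We claim
that any $\omega$ of the form \eqref{fun} with $\Vert\omega\Vert\le1$ lies
in $\Sigma$, whatever the norms of $\zeta$ and $\zeta'$.

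Write $\omega(m)=\langle m\zeta_1,\zeta_1'\rangle$, with $\zeta_1,\zeta_1'$
in the unit ball of some $\hat H_1^n$. The subspace
$[M_n(\Li')(\zeta\oplus\zeta_1)]$ equals $\hat N^n$ for a $\C$-submodule
$N\subset H\oplus H_1$. It contains $\zeta\oplus\zeta_1$ and is orthogonal
to $\zeta'\oplus(-\zeta_1')$. Let $r:N\to H$ and $r_1:N\to H_1$ be the
coordinate maps, and put $M=\ker(q_Lr)$ and $L_1=[r_1M]$. Lemma \ref{ker},
applied to $q_Lr$ and to $r_1i_M$, gives
\[
\tilde M=\{\mu\in\hat N:\hat r\mu\in\tilde L\},\qquad
\tilde L_1=[\hat r_1\tilde M].
\]
Hence $\zeta\oplus\zeta_1\in\tilde M^n$, and so $\zeta_1\in\tilde L_1^n$.
For $\mu\in\tilde M^n$ we have
$\langle\hat r_1\mu,\zeta_1'\rangle=\langle\hat r\mu,\zeta'\rangle=0$, so
$\zeta_1'\perp\tilde L_1^n$. This proves the claim.

Thus the range of $\Delta_n^*$ meets the unit ball exactly in $\Sigma$. By
the Krein--Smulian theorem this range is weak* closed, so it equals
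$M_n(\Li)^\perp$. Therefore the distance is
$\sup_{\omega\in\Sigma}|\omega(m)|=\Vert\Delta_n(m)\Vert$.
\end{proof}

The next lemma is a variant of the approximation of bimodule maps on
$B(H)$ by inner ones, which goes back to Effros and Kishimoto \cite{EK}.

\begin{lemma}\label{inner}
For each pair $(H,L)$ there is a net of finite contractive rows $(z_i)$
over $Z$ such that $\sum z_iz_i^*\to1$ and $\sum z_ip_Lz_i^*\to P_L$ in the
weak operator topology of $B(ZH)$.
\end{lemma}

\begin{proof}
Fix a unit vector $\eta=(\eta_1,\dots,\eta_m)\in(ZH)^m=ZK$, where $K=H^m$.
It suffices to approximate the matrix coefficients at the $\eta_j$.

The operators $S^*S$, where $S$ is a module map with domain $K$, form a
convex cone containing $1$. Put $\varphi(S^*S)=\Vert F(S)\eta\Vert^2$.
Suppose $S_1^*S_1\le S_2^*S_2$, and write $S_2=iS_2'$, where $i$ is the
inclusion of $[S_2K]$. Then $S_1$ is $S_2'$ followed by a contractive
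module map. Since $F$ is contractive and $F(i)$ is isometric,
$\Vert F(S_1)\eta\Vert\le\Vert F(S_2)\eta\Vert$. So $\varphi$ is well
defined and monotone. It is positively homogeneous, and stacking two maps
in a column shows that it is additive. Hence it extends to a state on the
operator system spanned by the cone, and then to a state on $B(K)$.

By polarization,
$\varphi(S_1^*S_2)=\langle F(S_2)\eta,F(S_1)\eta\rangle$ when $S_1,S_2$ have
the same codomain. In particular
\begin{equation}\label{val}
\varphi(1\otimes e_{jk})=\langle\eta_k,\eta_j\rangle,\qquad
\varphi((1-p_L)\otimes e_{jk})=\langle(1-P_L)\eta_k,\eta_j\rangle .
\end{equation}
Moreover, on the commutant $\R$ of $\C$ in $B(K)$, $\varphi$ is the normal
state $T\mapsto\langle(1\otimes T)\eta,\eta\rangle$.

Now $\varphi$ is a weak* limit of states
$\sigma=\sum_{i=1}^n\langle\,\cdot\,\xi_i,\xi_i\rangle$, where
$\xi=(\xi_i)\in K^n$ and $n$ varies. Their restrictions converge weakly in
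$\R_*$. Passing to convex combinations, we may assume that
$\delta_\sigma=\Vert(\sigma-\varphi)|_\R\Vert\to0$. Let
$\theta_\sigma,\theta_\varphi$ represent these restrictions in the positive
cone of the standard form of $\R$. Then
$\Vert\theta_\sigma-\theta_\varphi\Vert^2\le\delta_\sigma$ by
\cite[Lemma 2.10]{Ha}. Compose the $\R$-linear partial isometries given by
$T\xi\mapsto T\theta_\sigma$ and $T\theta_\varphi\mapsto(1\otimes T)\eta$.
We obtain an $\R$-linear contraction $V:K^n\to ZK$ with
\[
\langle V\xi,\eta\rangle=\langle\theta_\sigma,\theta_\varphi\rangle
\ge1-\delta_\sigma/2 .
\]
The entries of $V$ lie in the double commutant of $\Li'$ on $\hat K$. By
Kaplansky's density theorem, $V$ is a strong limit of contractive rows over
$Z$. So we may choose such rows $z=z(\sigma)$ with
$\operatorname{Re}\langle\xi,z^*\eta\rangle\to1$, whence
$\Vert z^*\eta-\xi\Vert\to0$. Therefore
$\sum_i\langle bz_i^*\eta,z_i^*\eta\rangle\to\varphi(b)$ for every
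$b\in B(K)$. Now apply \eqref{val}.
\end{proof}

\begin{theorem}\label{desc}
Let $F$ be an exact local $Z$-functor. Then:
\begin{itemize}
\item[(i)] $X_FY_F\subset\A$, and $\K(Z)$ has an approximate identity of
contractive products from $Y_FX_F$.
\item[(ii)] $Z$ is the right dilation of $Y_F$, and $W$ is the left
dilation of $X_F$.
\item[(iii)] If $Y\subset Y_F$ is an $\A$-submodule with $[Y\C]=Z$, then
$Y=Y_F$. If $X\subset X_F$ is an $\A$-submodule with $[\C X]=W$, then
$X=X_F$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The inclusion holds because $\Li\cap\C=\A$. For the rest we use
convexity, as in the construction of quasicentral approximate identities
\cite{Ar3}. Fix selfadjoint $k_1,\dots,k_r\in\K(Z)$ and $\epsilon>0$. To a
finite contractive row $z=(z_i)$ over $Z$ attach the row
$d=(P_0z_i-z_ip_0)$ and the tuple
\[
(zz^*k_1-k_1,\ \dots,\ zz^*k_r-k_r,\ dd^*)\in\N^{r+1}.
\]
These tuples form a convex set, as one sees by concatenating $\sqrt t\,z$
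and $\sqrt{1-t}\,z'$. Let $(H,L)$ be the pair which Lemma \ref{rep}
associates with the universal representation of $\N$. In that
representation the entries of our tuples are supported on $ZH$. There,
writing $g=\sum z_ip_Lz_i^*$, we have
\[
dd^*=P_Lzz^*P_L-P_Lg-gP_L+g .
\]
By Lemma \ref{inner}, $0$ is in the weak closure of the convex set, and
hence in its norm closure. Choose $z$ with $\Vert d\Vert<\epsilon$ and
$\Vert zz^*k_j-k_j\Vert<\epsilon$ for all $j$.

View $z$ as the first row of an element of $M_n(\Li')$. Then
$\Delta_n(z)=-(1-P_0)d$, and $\Delta_n(z^*)$ is the column with entries
$(1-p_0)d_i^*$. Both have norm less than $\epsilon$. Apply Proposition
\ref{dist} and compress to the relevant corners. This gives a row $y$ over
$Y_F$ and a column $x$ over $X_F$ with $\Vert y-z\Vert<\epsilon$ and
$\Vert x-z^*\Vert<\epsilon$. Since
$\Vert yx-zz^*\Vert\le2\epsilon+\epsilon^2$ and $zz^*$ is selfadjoint, the
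contractive products $(1+\epsilon)^{-2}yx$ form a two-sided approximate
identity.

(ii) For the products $\sum y_ix_i$ in (i), the complete contractions
$z\mapsto\sum y_i\otimes x_iz$ are asymptotically inverse to the
multiplication $Y_F\otimes_{h\A}\C\to Z$. The case of $X_F$ is symmetric.

(iii) A functional on $Z$ vanishing on $Y$ extends to $\Li'$, so it has the
form $\langle\,\cdot\,\xi,\eta\rangle$ with $\xi\in H$ and $\eta\in ZH$.
Let $L=[\A\xi]$. Since $ZL=[YL]$ and $F(i_L)y=yi_L$ for $y\in Y$, the range
of $P_L$ lies in $[Y\xi]$, which is orthogonal to $\eta$. But this range
contains $Y_F\xi$. So the functional vanishes on $Y_F$, and $Y=Y_F$. For
$X$, apply this to $\A^*$ and the functor $T\mapsto F(T^*)^*$.
\end{proof}

By \cite[Theorem 3.3]{BHN}, a right operator $\A$-module is {\em rigged}
exactly when its identity map is a pointwise limit of maps which factor
through column modules $C_n(\A)$ by completely contractive module maps.

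\begin{corollary}
A nondegenerate right operator $\A$-module $Y$ is rigged if and only if
$Y\otimes_{h\A}\C$ is a C$^*$-module over $\C$ and
$Y\otimes_{h\A}L^c\to Y\otimes_{h\A}H^c$ is isometric for every pair
$(H,L)$.
\end{corollary}

\begin{proof}
Suppose $Y$ is rigged. Tensoring its factorizations with $\C$ shows that
$Y\otimes_{h\A}\C$ is rigged over $\C$, so it is a C$^*$-module
\cite{Bna}. The isometry condition holds for $C_n(\A)$, and passes to $Y$
through the factorizations.

Conversely, $Y$ embeds completely isometrically in $Z=Y\otimes_{h\A}\C$ by
\cite[Corollary 3.11]{Bdil}. The functor of Lemma \ref{src}(i) is local,
and exact by hypothesis. So $Y=Y_F$, and Theorem \ref{desc}(i) supplies the
factorizations.
\end{proof}

\section{Strong Morita equivalence}

When $Z$ is an imprimitivity bimodule we make the canonical identifications
$W(ZH)=H$ and $Z(WK)=K$.

\begin{theorem}\label{main}
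For a $\D$-$\C$-imprimitivity bimodule $Z$, the following are equivalent:
\begin{itemize}
\item[(i)] Some strong Morita context $(\A,\B,X,Y)$ is a subcontext of
$(\C,\D,W,Z)$.
\item[(ii)] $Z$ is both the left and the right dilation of some
$\B$-$\A$-submodule $Y$.
\item[(iii)] Some local $Z$-functor is a weak Morita equivalence from
${}_{\A}HMOD$ to ${}_{\B}HMOD$.
\end{itemize}
Moreover, for any $Y$ as in {\rm (ii)}, condition {\rm (i)} holds with that
$Y$ and with $X=\{w\in W:wY\subset\A\}$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). A strong Morita subcontext dilates on both sides,
by \cite[Theorem 5.4]{Bdil}.

(ii) $\Rightarrow$ (iii). Lemma \ref{src}(i) gives a local $Z$-functor $F$.
Lemma \ref{src}(ii), applied over $\B$, gives a $W$-functor $G$. They
satisfy
\begin{equation}\label{nat}
F(T)y=yT,\qquad yG(S)=Sy\qquad(y\in Y).
\end{equation}
Since $[Y\C]=[\D Y]=Z$, the set $YH$ is total in $ZH$, and $Y$ separates
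the points of $H$. For $b\in\B$ we have $F(T)by=byT=bF(T)y$, so $F(T)$ is a
$\B$-module map. For $a\in\A$ we have $yG(S)a=Sya=yaG(S)$, so $G(S)$ is an
$\A$-module map. Finally $yG(F(T))=yT$ and $F(G(S))y=Sy$, so $F$ and $G$
are mutually inverse.

(iii) $\Rightarrow$ (i). Let $F$ be the functor. It is bijective and
isometric on morphism spaces, and every Hilbert $\B$-module is $F(H)$ for
some $H$. The inclusion $i$ of the kernel of a module map $T$ is
characterized, up to a unitary module map, as follows: $Ti=0$, and every
module map $s$ with $Ts=0$ factors uniquely as $is'$, with
$\Vert s'\Vert=\Vert s\Vert$. The quotient map by the closure of the range
has the dual characterization. These properties are preserved by $F$.
Taking $T=q_L$ and $T=i_L$, we see that $F$ is exact.

Put $X=X_F$ and $Y=Y_F$. The $F(T)$ are precisely the $\B$-module maps, so
$\Li\cap\D=\B$ by Lemma \ref{com}. Thus $X$ and $Y$ are bimodules, with
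$XY\subset\A$ and $YX\subset\B$. By Theorem \ref{desc}, $\B$ has a c.a.i.\
$(f_\beta)$ of contractive products from $YX$. In particular $[YX]=\B$.

We claim that the ideal $J=[XY]$ equals $\A$. Suppose that
$\langle\,\cdot\,\xi,\eta\rangle$ vanishes on $J$, and let
$K=[\A\xi]/[J\xi]$. Since $J$ annihilates $K$, we have $f_\beta^2=0$ on
$ZK$. But $f_\beta\to1$ strongly, so $ZK=0$, and hence $K=0$. Thus the
functional vanishes on $\A$, which proves the claim. So $(\A,\B,X,Y)$ is a
subcontext.

The inverse $G$ of $F$ is a $W$-functor, and is exact by the first
paragraph. We have $G(S)x=xS$ for $x\in X$, and $[X\D]=W$ by \eqref{gen}.
So $G$ is local, by the computation \eqref{loc}. The operators
$G(S)\oplus S$ are precisely the operators $\hat T$, so $G$ determines the
same algebra $\Li$ as $F$ does. Theorem \ref{desc}, applied to $G$, now
gives a c.a.i.\ for $\A$ of contractive products from $XY$. Hence
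$(\A,\B,X,Y)$ is a strong Morita context.

For the last assertion, let $Y$ be as in (ii) and $F$ as in \eqref{nat}.
Then $Y=Y_F$ by Theorem \ref{desc}(iii). If $wY\subset\A$ then
$wF(T)y=wyT=Twy$ for $y\in Y$, so $w\in X_F$. The reverse inclusion is part
of Theorem \ref{desc}(i).
\end{proof}

Every strong Morita context is a subcontext of an equivalence of $\C$ and
$\D$ \cite{BMN}. We therefore obtain a test which involves neither a dual
module nor pairings.

\begin{corollary}
An operator $\B$-$\A$-bimodule $Y$ is a strong Morita equivalence bimodule
if and only if it embeds, as an operator bimodule, in a
$\D$-$\C$-imprimitivity bimodule $Z$ so that
$\D\otimes_{h\B}Y\cong Z\cong Y\otimes_{h\A}\C$ completely isometrically
via multiplication.
\end{corollary}

Now let $(\A,\B,X,Y)$ be a subcontext of an arbitrary $(\E,\F,W,Z)$. There
are six hypotheses that one might impose, all the isomorphisms being the
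canonical ones:
\[
\begin{array}{lll}
(M_\A)\ \ \E\cong\C,\quad & (L_\A)\ \ \E\otimes_{h\A}X\cong W,\quad &
(R_\A)\ \ Y\otimes_{h\A}\E\cong Z,\\[3pt]
(M_\B)\ \ \F\cong\D, & (L_\B)\ \ \F\otimes_{h\B}Y\cong Z, &
(R_\B)\ \ X\otimes_{h\B}\F\cong W.
\end{array}
\]
Theorem 5.5 of \cite{Bdil} assumes $M_\A,M_\B,L_\A,L_\B$. The list has two
symmetries. We may interchange $\A$ and $\B$, or we may pass to the
subcontext $(\A^*,\B^*,Y^*,X^*)$, which interchanges $L$ and $R$. Both
preserve strong Morita contexts and weak Morita equivalence.

\begin{definition}
A set $\Hy$ of these hypotheses is {\em adequate} if it meets both
$\{L_\A,R_\A\}$ and $\{L_\B,R_\B\}$, and contains at least one of the sets
\[
\{M_\A,M_\B\},\qquad\{M_\A,L_\A,R_\A\},\qquad\{M_\B,L_\B,R_\B\}.
\]
\end{definition}

\begin{theorem}\label{all}
If $\Hy$ is adequate, every subcontext satisfying $\Hy$ is a strong Morita
context. If $\Hy$ is not adequate, there is a subcontext satisfying $\Hy$
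whose algebras $\A$ and $\B$ are not even weakly Morita equivalent.
\end{theorem}

\begin{proof}
Suppose $M_\A$ holds and $F$ is a $Z$-functor. By \eqref{gen}, $YH$ is
total in $ZH$ and $X$ separates the points of $ZH$. Also $Txy=xyT$ for
$x\in X$ and $y\in Y$. Hence each of the identities $F(T)y=yT$ (for all
$y\in Y$) and $xF(T)=Tx$ (for all $x\in X$) is equivalent to
$xF(T)y=Txy$ (for all $x,y$). So under either $L_\A$ or $R_\A$, Lemma
\ref{src} gives a unique $Z$-functor $F$ satisfying both identities, and it
is local.

Let $\Hy$ be adequate and contain $M_\A$ and $M_\B$. We obtain such an $F$,
and by symmetry a $W$-functor $G$. They satisfy \eqref{nat}, and so, as
before, they are mutually inverse weak Morita equivalences. By the proof of
Theorem \ref{main}, $(\A,\B,X_F,Y_F)$ is a strong Morita context. By
\eqref{gen} and Theorem \ref{desc}(iii), $X=X_F$ and $Y=Y_F$.

Up to symmetry, the remaining adequate case is
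$\Hy\supset\{M_\A,L_\A,R_\A,L_\B\}$. The two parts of Lemma \ref{src} now
give the same functor, which is therefore exact. By Theorem \ref{desc},
$X=X_F$, $Y=Y_F$, and $\B$ has a c.a.i.\ of contractive products from $YX$.
Thus $Y\otimes_{h\A}X\cong\B$. For the other pairing we use the computation
of \cite[Theorem 5.5]{Bdil}. An operator module embeds in its maximal
dilation, so
\[
X\otimes_{h\B}Y\subset\C\otimes_{h\A}X\otimes_{h\B}Y\cong W\otimes_{h\B}Y
\cong W\otimes_{h\F}Z\cong\C
\]
completely isometrically, and the composite map is multiplication.

Now let $\Hy$ be inadequate. If it misses $\{L_\B,R_\B\}$, it lies in the
set $\Hy_3$ below, and the case where it misses $\{L_\A,R_\A\}$ is
symmetric. Otherwise it contains at most one maximality hypothesis, and if
it contains $M_\A$ then it omits $L_\A$ or $R_\A$. So, up to symmetry,
$\Hy$ is contained in one of
\begin{gather*}
\Hy_1=\{L_\A,R_\A,L_\B,R_\B\},\qquad
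\Hy_2=\{M_\A,L_\A,L_\B,R_\B\},\\
\Hy_3=\{M_\A,M_\B,L_\A,R_\A\}.
\end{gather*}
These are dealt with in Examples \ref{ex1} and \ref{ex2}.
\end{proof}

\section{Examples.}

Call a nonzero Hilbert module {\em simple} if it has no proper nonzero
submodule. Equivalently, every nonzero morphism out of it is a
monomorphism. Let $\kappa(\A)$ be the supremum of
$\Vert T\Vert\Vert T^{-1}\Vert$ over all invertible module maps $T$ between
simple Hilbert $\A$-modules. This number is an invariant of weak Morita
equivalence.

\begin{example}\label{ex1}
This is a matrix variant of the weighted modules of \cite[\S 5]{Bdil} and
\cite{BJ}. Let $\A=\operatorname{span}\{1,t\}\subset M_2$, where
$t=e_{12}$, and let $\E$ be either $M_2$ or $\C$. Put $d=1+t^*t\in\E$ and
\[
s=\operatorname{diag}(1,d^{1/2}),\quad e=\operatorname{diag}(1,0),\quad
\B=sM_2(\A)s^{-1}\subset\F=M_2(\E).
\]
Then $\B$ generates $\F$, since its $(1,1)$ corner is $\A$ and its $(2,1)$
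corner contains the invertible element $d^{1/2}$. So $X=e\B$ and $Y=\B e$
give a subcontext of $(\E,\F,e\F,\F e)$. As $e$ is a projection in $\B$,
both $L_\B$ and $R_\B$ hold.

The left $\A$-module $X$ is free on $u_1=(1,0)$ and $u_2=(0,d^{-1/2})$, so
the multiplication $\E\otimes_{h\A}X\to W$ is bijective. With $u_3=tu_2$ we
have $\sum u_k^*u_k=1$. The inverse is therefore
$w\mapsto\sum wu_k^*\otimes u_k$, a complete contraction. Thus $L_\A$
holds, and for $\E=\C$ the subcontext satisfies $\Hy_2$.

If $\E=M_2$, then $d=\operatorname{diag}(1,2)$ and $d^{-1}=(1+tt^*)/2$. The
columns
\[
v_1=(1,0)^T,\quad v_2=2^{-1/2}(0,d^{1/2})^T,\quad v_3=v_2t
\]
lie in $Y$ and satisfy $\sum v_kv_k^*=1$. The same argument gives $R_\A$,
so the subcontext satisfies $\Hy_1$.

On a simple $\A$-module the submodule $\ker t$ is nonzero, so $t=0$ and the
module is one-dimensional. Hence $\kappa(\A)=1$. For either choice of $\E$,
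the map $\E\to M_2$ lets $\B$ act on ${\mathbb C}^2\oplus{\mathbb C}^2$,
and $\ker t\oplus\ker t$ is a submodule. For scalar matrices
$\alpha,\beta$, the element $s(\alpha+t\beta)s^{-1}$ acts on this submodule
as $\alpha$. It acts on the quotient as $s_0\alpha s_0^{-1}$, where
$s_0=\operatorname{diag}(1,\sqrt2)$. Both modules are simple, and $s_0$
intertwines them. Hence $\kappa(\B)\ge\sqrt2$.
\end{example}

\begin{example}\label{ex2}
Our example for $\Hy_3$ exploits the analyticity of interpolation Hilbert
norms, familiar from Donoghue's work \cite{Do}. Let
$\Lambda_0=\{1\}\cup\{1+1/k:k\ge1\}$ and $\Lambda=\Lambda_0\cup\{3\}$. Let
$Q$ be multiplication by $\lambda$ on $\ell^2(\Lambda)$, and put
\[
\A=\{a\oplus Q^{1/2}aQ^{-1/2}:a\in\K(\ell^2(\Lambda))\}.
\]
Write $a_{\lambda\mu}\in\A$ for the matrix units. The finite sums of the
projections $a_{\lambda\lambda}$ form a c.a.i. Put $e=1-a_{33}$ and
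$\B=e\A e$, which is the same construction for $\Lambda_0$. We shall show
that $e\C e=C^*_{max}(\B)$. It follows that $(\A,\B,\A e,e\A)$ is a
subcontext of $(\C,e\C e,\C e,e\C)$ satisfying $\Hy_3$.

By Arveson's dilation theorem \cite{Ar1}, applied to the unitization, every
Hilbert $\A$-module is a subquotient of a nondegenerate representation of
$\K\oplus\K$. Such a representation may be written as
$\ell^2(\Lambda)\otimes(N_0\oplus N_1)$, with $\A$ acting by $a\otimes1$,
and with the inner product on the $\lambda$-th coordinate given by
$g(\lambda)=1_{N_0}\oplus\lambda1_{N_1}$. Its submodules are the spaces
$\ell^2(\Lambda)\otimes M$. The subquotient given by $M'\subset M$ is
$\ell^2(\Lambda)\otimes N$, where $N=M\ominus M'$, with inner products
given by
\begin{equation}\label{pick}
h(\lambda)=\big(p_N\,(p_M\,g(\lambda)|_M)^{-1}|_N\big)^{-1}.
\end{equation}
Since $h(1)=1$, the element $f(\lambda)=a_{\lambda1}^*a_{\lambda1}$ of $\C$
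acts as $h(\lambda)$ on the coordinate indexed by $1$, and as zero on the
others.

Operators whose real part is positive and invertible are invertible, and
this class is closed under compression and inversion. So \eqref{pick}
defines a holomorphic function on $\operatorname{Re}\lambda>0$. As
$\Lambda_0$ accumulates at $1$, a functional on $\C$ which vanishes on
$f(\Lambda_0)$ vanishes at $f(3)$. Hence $f(3)$ lies in the
C$^*$-subalgebra $\D_0$ of $\C$ generated by $\B$.

Since $a_{13}a_{31}=a_{11}$, the element $f(3)$ is invertible in
$a_{11}\D_0a_{11}$. Put $v=a_{31}f(3)^{-1/2}$. Then $v^*v=a_{11}$,
$vv^*=a_{33}$ and $a_{13}=f(3)^{-1/2}v^*$. So the closure of
$\D_0+v\D_0+\D_0v^*+v\D_0v^*$ is a C$^*$-algebra containing $\A$. It
therefore equals $\C$, and $e\C e=\D_0$. The description of Hilbert modules
above applies to $\B$ too, and shows that every Hilbert $\B$-module is $eH$
for a Hilbert $\A$-module $H$. So it extends to $e\C e$, and
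$e\C e=C^*_{max}(\B)$ as claimed.

The simple modules are those with $\dim N=1$. For $\lambda<\mu$ we have
$\Vert a_{\lambda\mu}\Vert=1$ and
$\Vert a_{\mu\lambda}\Vert^2=\mu/\lambda$, so the scalar function $h$
satisfies $1\le h(\mu)/h(\lambda)\le\mu/\lambda$. A nonzero module map $T$
between the simple modules with weights $h$ and $h'$ is a multiple of the
formal identity. Thus
\[
\Vert T\Vert^2\Vert T^{-1}\Vert^2=
\sup_{\lambda,\mu}\frac{h'(\mu)h(\lambda)}{h'(\lambda)h(\mu)}\le3,
\]
with equality for $h=1$ and $h'(\lambda)=\lambda$. So $\kappa(\A)=\sqrt3$.
The same calculation on $\Lambda_0$ gives $\kappa(\B)=\sqrt2$.
\end{example}

Our last example shows that locality cannot be dropped from Theorem
\ref{main}(iii), even for commutative unital algebras.

\begin{example}
Choose a dense sequence of distinct points in $S^2$. At the $k$-th point
attach $k+1$ arcs of length $1/k$, each by one end. This gives a compact
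metric space $\Omega$ which retracts onto $S^2$. Removing the $k$-th point
leaves $k+2$ components, and removing a point outside the sequence leaves
at most two. So every homeomorphism of $\Omega$ fixes $S^2$ pointwise. Let
$\Xi$ be the pullback to $\Omega$ of the Hopf line bundle. Let $\A$ be the
algebra of endomorphisms of the Hermitian bundle $\Xi\oplus{\mathbb C}$ of
the form
\[
\begin{bmatrix}g&s\\0&g\end{bmatrix},\qquad g\in C(\Omega),\
s\in\Gamma(\Xi).
\]
Take $\B=\A^*$, so that $\D=\C$, and take $Z=\C$. Note that $C(\Omega)$ is
central in $\C$.

Choose a finite Borel partition $(\Omega_j)$ of $\Omega$ and sections
$s_j\in\Gamma(\Xi)$ with $|s_j|=1$ on $\Omega_j$. Put
$n=\sum\chi_{\Omega_j}s_j\in\A^{**}\subset\C^{**}$. From
$|s_j|^2s=\langle s,s_j\rangle s_j$ we see that each $s\in\Gamma(\Xi)$ is a
bounded Borel function times $n$. So the $\A$-module maps are the
$C(\Omega)$-module maps which intertwine $n$, and the $\B$-module maps are
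those which intertwine $n^*$.

Let $n=v|n|$ be the polar decomposition. Since $n^2=0$, the element
\[
u=v+v^*+1-v^*v-vv^*
\]
is a selfadjoint unitary in $\C^{**}$, and $unu=n^*$. It commutes with
$C(\Omega)$ and with all $\C$-module maps. Therefore $F(H)=H$,
$F(T)=uTu$ defines a $Z$-functor which is a weak Morita equivalence of $\A$
and $\B$.

Suppose that $\A$ and $\B$ were strongly Morita equivalent. Being unital,
they would be Morita equivalent as complex algebras, and being commutative,
they would be isomorphic. Their radicals are the square-zero ideals
$\Gamma(\Xi)$ and $\Gamma(\bar\Xi)$, with quotient $C(\Omega)$. By the
Serre--Swan theorem, $\Xi$ would be the pullback of $\bar\Xi$ by a
homeomorphism of $\Omega$. Restricting to $S^2$, the Hopf bundle would be
isomorphic to its conjugate, which has the opposite Chern number. This is a
contradiction.
\end{example}

\noindent{\bf Final remark.} Locality is defined in terms of $Z$, so
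Theorem \ref{main}, like the theorem it extends, starts from a strong
Morita equivalence of the maximal C$^*$-algebras. We have not determined
whether $Z$ itself can be recovered from a continuity property of the
functor alone, such as compatibility with ultraproducts.

\end{document}
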